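\documentclass[]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\holim}{\operatornamewithlimits{holim}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Dr}{\mathrm{Dr}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\con}{/\!\!/}

\title[A direct proof of the triple delooping]{A direct proof of the triple delooping for multiplicative hyperoperads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	De Leger and Grego identified the homotopy limit of a suitably reduced multiplicative hyperoperad with the triple loop space of a derived mapping space. We give a short proof of their theorem. One delooping is checked on free hyperoperads. The other two come together from an Eckmann--Hilton argument, in which trees are drawn as rectangles in the plane. The proof needs no $(m,n)$-bimodules, no classifiers and no left properness.
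\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a direct proof of the triple delooping theorem of De Leger and Grego \cite{delegergrego}.

Their theorem is modelled on the double delooping of Turchin \cite{turchin} and Dwyer and Hess \cite{dwyerhess}. There one starts from a non-symmetric operad $\OO$ receiving a map from the terminal operad $Ass$. If $\OO_0$ and $\OO_1$ are contractible, the associated cosimplicial space has totalization $\Omega^2 \Map(Ass,\OO)$. One more application of the plus construction \cite{baezdolan} leads to \emph{hyperoperads}, whose operations are indexed by planar trees. A hyperoperad $\OO$ receiving a map from the terminal hyperoperad $\zeta$ is called \emph{multiplicative}. It defines a functor $\OO^\bullet$ on the category $\Omega_p$ of planar trees, and the theorem is the weak equivalence
\begin{equation}\label{equationmain}
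	\Omega^3 \Map_{\mathrm{HOp}}(\zeta,\OO) \sim \holim_{\Omega_p} \OO^\bullet.
\end{equation}
It holds when $\OO(T)$ is contractible for all trees $T$ with at most one vertex and $\OO^\bullet$ is \emph{equipped with retractions}, a condition recalled in Section \ref{sectionpreliminaries}.

The proof in \cite{delegergrego} is the only earlier one that we know. It follows the method of \cite{batanindeleger,deleger} and deloops three times, through a hierarchy of categories of $(m,n)$-bimodules. Each step rests on a cofinality theorem for polynomial monads, on the left properness of several categories of algebras, and on a Quillen equivalence between categories of pointed bimodules. The parallel problem for little cubes operads was solved by Ducoulombier and Turchin \cite{ducoulombierturchin}, and the cofinality method has recently been applied to it in \cite{delegertwomonads}. We use none of these results. We prove \eqref{equationmain} under the original hypotheses, and we do not revisit the statements of \cite{delegergrego} about general $(m,n)$-bimodules.

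In Section \ref{sectionfirst}, we identify $\Omega \Map_{\mathrm{HOp}}(\zeta,\OO)$ with a space $H(\zeta)$ of Hochschild cochains. This is an instance of the relation between monoid maps and bimodule maps found in \cite{dwyerhess} and proved for operads by Ducoulombier \cite{ducoulombier}. We include a short proof, which compares the two sides by a formula in the spirit of \cite{turchin,ducoulombier} and checks it on free hyperoperads.

In Section \ref{sectiondouble}, we come to the main point. A double loop in $H(\zeta)$ is a family of compactly supported maps on $\mathbb{R}^2$. We shrink the supports so that the maps attached to different vertices of a tree live on rectangles with disjoint interiors. At each point of the plane, at most one argument of a composition then differs from the base point, so only the functor $\OO^\bullet$ is involved. This is the Eckmann--Hilton argument in its little cubes form \cite{may}. What remains of the plane outside the rectangles collapses onto the dual graph $\Gamma$ of the tree, and we obtain a fibration sequence
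\[
	\Omega^2 H(\zeta) \to \holim_{\Omega_p} \OO^\bullet \to \Map(\Gamma,\OO^\bullet).
\]
The choice of $\Gamma$ was suggested by Hoang's description of the cotangent complex of an operad \cite{hoang}.

In Section \ref{sectiontriple}, we show that the base of this sequence is contractible. The idea of inserting a trunk and then retracting it is taken from \cite{delegergrego}. An adjunction replaces the homotopy that is built there simplex by simplex.

\section{Preliminaries}\label{sectionpreliminaries}

\subsection{Planar trees}

\emph{Tree} means isomorphism class of finite planar trees, with the root edge at the bottom and the leaves at the top. A vertex may have no inputs. We write $V(T)$ for the set of vertices of $T$, $\eta$ for the tree without vertices and $\gamma_n$ for the corolla with $n$ leaves. The corolla $\gamma_0$ is the \emph{trunk}. A \emph{subtree} is either a single edge or a connected set of vertices with all their adjacent edges.

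Suppose that each vertex $v$ of $S$ is assigned a tree $T_v$ with as many leaves as $v$ has inputs. Substitution gives a tree $S \circ (T_v)_v$, written $S \circ_v T_v$ if only one vertex is replaced. A morphism $h: S \to T$ of the category $\Omega_p$ \cite{moerdijktoen} is a presentation of a subtree $h(S) \subset T$ in the form $S \circ (h(v))_v$. It is determined by its effect on edges, and it is \emph{active} if $h(S)=T$. We write $h_*$ for the action of $h$ on any functor defined on $\Omega_p$.

For a subtree $U \subset T$, let $T \con U$ be the tree obtained by contracting $U$ to a vertex $\bar{U}$. If $U$ is an edge, this means putting a unary vertex on it. In all cases $T = (T \con U) \circ_{\bar{U}} U$, so there is an active morphism $T \con U \to T$.

\subsection{Strata and the dual graph}

As in \cite{delegergrego}, the \emph{strata} of $T$ are the regions into which $T$ cuts the plane when its root and leaves are extended to infinity. They form a functor $\alpha: \Omega_p \to \mathrm{Set}$, which takes active morphisms to bijections. Its category of elements, whose objects are trees with a chosen stratum, is denoted by $\Omega_p^*$.

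\begin{definition}
	The \emph{dual graph} $\Gamma(T)$ has vertex set $\alpha(T)$. For each edge $e$ of $T$ it has an edge $e^*$, running from the stratum on the left of $e$ to the stratum on its right.
\end{definition}

The edges of $T$ are the morphisms $\eta \to T$. So $\Gamma$ is a functor from $\Omega_p$ to spaces, given by the pushout
\begin{equation}\label{equationgamma}
	\vcenter{\xymatrix{
		\Omega_p(\eta,-) \times \{0,1\} \ar[r] \ar[d] & \alpha \ar[d] \\
		\Omega_p(\eta,-) \times [0,1] \ar[r] & \Gamma.
	}}
\end{equation}

\subsection{Multiplicative hyperoperads}

We work with compactly generated spaces, and \emph{contractible} means weakly contractible. The simplicial version of the theorem follows by geometric realisation.

A \emph{collection} is a family of spaces indexed by trees. Collections form a monoidal category under the product
\[
	(M \circ N)(T) = \coprod_{h: S \to T \text{ active}} M(S) \times \prod_{v \in V(S)} N(h(v)).
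\]
The unit is a point on each corolla and is empty elsewhere. A \emph{hyperoperad} is a monoid for this product. It thus has units in the spaces $\OO(\gamma_n)$ and compositions $x \circ (y_v)_v$ which cover the substitution of trees. Equivalently, it is an $\mathbb{N}$-coloured operad over the operad for non-symmetric operads, that is, an algebra of the monad $\mathbf{Id}^{+3}$ of \cite{delegergrego}; see also \cite{condensation}.

A \emph{multiplicative} hyperoperad $\OO$ comes with a map from the terminal hyperoperad $\zeta$. This amounts to base points $*_T \in \OO(T)$ which include the units and are closed under composition. The functor $\OO^\bullet$ from $\Omega_p$ to pointed spaces sends $T$ to $\OO(T)$. A morphism $h: S \to T$ with image $U$ acts by
\begin{equation}\label{equationaction}
	h_*(x) = *_{T \con U} \circ_{\bar{U}} \big(x \circ (*_{h(v)})_v\big).
\end{equation}
We fix a multiplicative hyperoperad $\OO$ for the rest of the paper. Its structure map is the base point of $\Map_{\mathrm{HOp}}(\zeta,\OO)$.

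\subsection{Retractions}

A \emph{corner} $c$ of a tree $S$ consists of a vertex $v$ and a stratum of the corolla at $v$. Grafting a trunk onto $v$ in this corner gives a tree $S^+$, with an inner face map $\partial: S \to S^+$ and an inclusion $\iota: \gamma_0 \to S^+$.

Let $\mathcal{T}$ be the category whose objects are trees with a corner. A morphism $(S,c) \to (S',c')$ is a morphism $h: S \to S'$ such that $v'$ belongs to $h(v)$, and $c$ and $c'$ determine the same stratum of $h(v)$. Such an $h$ extends to a morphism $h^+: S^+ \to S'^+$ taking the new trunk to the new trunk. The maps $\partial$ and $\iota$ are natural on $\mathcal{T}$.

\begin{definition}[\cite{delegergrego}]
	The functor $\OO^\bullet$ is \emph{equipped with retractions} if the maps $\partial_*: \OO(S) \to \OO(S^+)$ have retractions $r$ which are natural on $\mathcal{T}$.
\end{definition}

\begin{remark}
	In \cite{delegergrego} the new edge is called $e$, and naturality is written as a square relating a morphism $g$ to the morphism $g/e$ obtained by contracting $e$. Our squares are those with $g=h^+$ and $g/e=h$. These $g$ are exactly the morphisms which send $e$, and no other edge, to the new edge of the target.
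\end{remark}

\subsection{Homotopy theory}

Algebras in spaces over a coloured operad in sets form a topological model category, with objectwise weak equivalences and fibrations \cite[Theorem 2.1]{bergermoerdijk}. All objects are fibrant. This applies to hyperoperads, to bimodules over a hyperoperad in sets, and to diagrams of spaces or of pointed spaces. We write $\Hom$ for the space of strict maps and $\Map$ for the derived mapping space.

Realisations and totalizations will ignore degeneracies. Thus $\|-\|$ is the fat realisation, and $\Tot C^\bullet$ is the space of families of maps $\Delta^q \to C^q$ which commute with the cofaces. The functor $\Tot$ preserves degreewise weak equivalences, and it commutes with loops and with itself. The following fact is standard.

\begin{lemma}\label{lemmaresolution}
	Let $A_\bullet \to A$ be an augmented simplicial algebra in sets such that $|A_\bullet| \to A$ is a weak equivalence, and let each $A_q$ be free on a family of sets $Z_q$. Then $A$ has a cofibrant replacement $A^c$ with one $q$-cell for each element of $Z_q$, and $\Hom(A^c,M) = \Tot \Hom(A_\bullet,M)$ for every algebra $M$.
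\end{lemma}

\begin{proof}
	Let $A^c$ be the fat realisation formed in the category of algebras. It has the stated cells and mapping spaces. Since each $A_q$ is cofibrant, $A^c$ is the homotopy colimit of $A_\bullet$. For algebras in simplicial sets, the homotopy colimit of a simplicial object is its diagonal. Geometric realisation of algebras is a left Quillen functor which commutes with passing to underlying objects. Hence $A^c \sim |A_\bullet| \sim A$.
\end{proof}

We also use the cofinality theorem \cite[XI.9.2]{bousfieldkan}: if all the comma categories $\phi/b$ of a functor $\phi: \mathcal{A} \to \mathcal{B}$ have contractible nerve, then $\phi^*: \holim_{\mathcal{B}} F \to \holim_{\mathcal{A}} F\phi$ is a weak equivalence for every diagram of spaces $F$.

\section{The first delooping}\label{sectionfirst}

\subsection{Hochschild cochains}

Given maps of collections $f_i: M_i \to \OO$, we write $f_1 \cdots f_q$ for the composite $M_1 \circ \ldots \circ M_q \to \OO^{\circ q} \to \OO$. The empty product is the unit. For a hyperoperad $Q$ in sets, let $\varepsilon$ be the map $Q \to \zeta \to \OO$. It makes $\OO$ a $Q$-bimodule.

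\begin{definition}
	Let $C^q(Q)$ be the space of maps of collections $Q^{\circ q} \to \OO$. For $f \in C^{q-1}(Q)$, put $d^0 f = \varepsilon \cdot f$ and $d^q f = f \cdot \varepsilon$. For $0<i<q$, let $d^i f$ be $f$ precomposed with the multiplication of the factors $i$ and $i+1$. We set $H(Q) = \Tot C^\bullet(Q)$, pointed by the cochains $\varepsilon \cdots \varepsilon$.
\end{definition}

Write $\Delta^q = \{0 \leq t_1 \leq \ldots \leq t_q \leq 1\}$. A loop $(\omega_t)$ of hyperoperad maps $Q \to \OO$, based at $\varepsilon$, gives the maps
\[
	\Delta^q \to C^q(Q), \qquad (t_1,\ldots,t_q) \mapsto \omega_{t_1} \cdots \omega_{t_q}.
\]
They commute with the cofaces, because each $\omega_t$ preserves composition and $\omega_0=\omega_1=\varepsilon$. We obtain a pointed map, natural in $Q$,
\[
	\theta: \Omega \Hom_{\mathrm{HOp}}(Q,\OO) \to H(Q).
\]

\subsection{The free case}

\begin{lemma}\label{lemmafree}
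	If $Q$ is free and all the spaces $\OO(\gamma_n)$ are contractible, then $\theta$ is a weak equivalence.
\end{lemma}

\begin{proof}
	The free $Q$-bimodule on $Q^{\circ q}$ is $Q^{\circ(q+2)}$. Lemma \ref{lemmaresolution}, applied to the two-sided bar resolution, gives a cofibrant replacement $B \to Q$ of bimodules with $\Hom(B,\OO) = H(Q)$. Let $B' \subset B$ be the subcomplex formed by all the $0$-cells and by the $1$-cells indexed by the generators of $Q$.

	As in any free coloured operad, an element of $Q$ is a rooted tree $b$ whose nodes are labelled by generators. The bimodule $B'$ consists of the pairs $(b,t)$, where $t$ assigns a number in $[0,1]$ to each node and
	\[
		t_x=0 \text{ or } t_y=1 \quad \text{whenever $x$ is strictly below $y$.}
	\]
	The left action adds nodes with $t=0$ and the right action adds nodes with $t=1$. Indeed, each such pair is obtained through the two actions from pairs with at most one node. The only ambiguity is whether a node with $t \in \{0,1\}$ is regarded as acting or as acted upon, and this is the identification made by attaching the $1$-cells.

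	The fibre of $B' \to Q$ over $b$ is contractible: move the coordinates linearly to $1$, one at a time, treating each node after all the nodes above it. (This fibre is a cube complex, and its poset of faces is the one which drives the cofinality theorem of \cite{delegergrego}.) So $B' \to B$ is a weak equivalence of cofibrant bimodules, and $H(Q) \to \Hom(B',\OO)$ is a weak equivalence.

	A point of $\Hom(B',\OO)$ is an element $u \in C^0(Q) = \prod_n \OO(\gamma_n)$ together with, for each generator $a$, a path from $(d^0u)(a)$ to $(d^1u)(a)$. The projection to $C^0(Q)$ is a fibration with contractible base. Its fibre over the unit consists of one loop at $\varepsilon(a)$ for each generator $a$, so it is $\Omega\Hom_{\mathrm{HOp}}(Q,\OO)$. The inclusion of this fibre is $\theta$ followed by the restriction to $B'$. Hence $\theta$ is a weak equivalence.
\end{proof}

\subsection{The terminal hyperoperad}

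\begin{theorem}\label{theoremfirst}
	If all the spaces $\OO(\gamma_n)$ are contractible, there is a weak equivalence of pointed spaces $\Omega \Map_{\mathrm{HOp}}(\zeta,\OO) \sim H(\zeta)$.
\end{theorem}

\begin{proof}
	Let $Q_\bullet \to \zeta$ be the bar resolution for the free hyperoperad monad. Each $Q_m$ is free and each simplicial set $Q_\bullet(T)$ is contractible. Lemmas \ref{lemmaresolution} and \ref{lemmafree} give
	\[
		\Omega \Map_{\mathrm{HOp}}(\zeta,\OO) \sim \Tot \Omega\Hom_{\mathrm{HOp}}(Q_\bullet,\OO) \sim \Tot H(Q_\bullet).
	\]
	It remains to see that $H(\zeta) \to \Tot H(Q_\bullet)$ is a weak equivalence. Exchange the two totalizations. In degree $q$ we get the map $\Hom(\zeta^{\circ q},\OO) \to \Hom(\|Q_\bullet^{\circ q}\|,\OO)$ between spaces of maps of collections. Each fibre of $\|Q_\bullet^{\circ q}\| \to \zeta^{\circ q}$ is the fat realisation of a finite product of simplicial sets $Q_\bullet(T)$, so it is a contractible CW complex. The map is therefore a homotopy equivalence.
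\end{proof}

\section{Double loops of cochains}\label{sectiondouble}

No assumption is made on the multiplicative hyperoperad $\OO$ in this section.

\subsection{Flags and their drawings}

A \emph{flag} of length $q$ is a chain of active morphisms $\UU = (U_0 \to \ldots \to U_q)$ in which $U_0$ is a corolla. For $1 \leq i \leq q$, omitting $U_i$ gives a flag $d_i\UU$ of length $q-1$. For $v \in V(U_1)$, the corolla at $v$ and its images $U_j^v \subset U_j$ form another flag $\UU^v$ of length $q-1$.

The elements of $\zeta^{\circ q}(T)$ are the flags of length $q$ which end in $T$. So $C^q(\zeta) = \prod_{\UU} \OO(U_q)$, and the cofaces of $f \in C^{q-1}(\zeta)$ are
\begin{equation}\label{equationcofaces}
	(d^i f)_{\UU} = \begin{cases}
		*_{U_1} \circ (f_{\UU^v})_{v \in V(U_1)} & \text{if $i=0$,} \\
		f_{d_i\UU} & \text{if $0<i<q$,} \\
		(U_{q-1} \to U_q)_* f_{d_q\UU} & \text{if $i=q$.}
	\end{cases}
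\end{equation}
Only $d^0$ involves more than the functor $\OO^\bullet$.

Below, an \emph{interval} is a compact interval of $\mathbb{R}$ of length at least $1$. We write $X \leq X'$ if $\max X \leq \min X'$.

\begin{definition}
	A \emph{drawing} $\rho$ of $\UU$ assigns an interval $X_e$ to each edge and an interval $Y_v$ to each vertex of each tree $U_i$, subject to three conditions.
	\begin{enumerate}
		\item[(D1)] If a vertex has output $e$ and inputs $e_1,\ldots,e_n$, then $X_{e_1} \leq \ldots \leq X_{e_n}$, and these intervals lie in $X_e$.
		\item[(D2)] If $v$ is strictly below $w$, then $Y_v \leq Y_w$.
		\item[(D3)] For each morphism $h$ of the flag, $X_{h(e)}=X_e$, and $Y_w \subset Y_v$ for all vertices $w$ of $h(v)$.
	\end{enumerate}
	For a vertex $v$ with output $e$, put $X_v=X_e$ and $R_v = X_v \times Y_v$. We write $R$ for the rectangle of the vertex of $U_0$, and $\Dr(\UU)$ for the space of drawings.
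\end{definition}

Here is a tree $U_1$ and a drawing of $U_0 \to U_1$. The outer frame is $R$, the shaded ribbon of an edge $e$ lies over $X_e$, and the numbers label the strata.
\[
\begin{tikzpicture}[scale=.8]
	\draw (0,0) -- (0,1) -- (-1.3,2.2) -- (-1.9,3.6);
	\draw (-1.3,2.2) -- (-.7,3.6);
	\draw (0,1) -- (0,2.4);
	\draw (0,1) -- (1.7,3.6);
	\fill (0,1) circle (2pt) node[right]{$u$};
	\fill (-1.3,2.2) circle (2pt) node[left]{$v$};
	\fill (0,2.4) circle (2pt) node[above]{$w$};
	\begin{scope}[shift={(4,0)}]
		\fill[gray!30] (0,0) rectangle (7,.5);
		\fill[gray!30] (.6,1.2) rectangle (3,1.8);
		\fill[gray!30] (3.6,1.2) rectangle (4.7,2.1);
		\fill[gray!30] (5.3,1.2) rectangle (6.3,3.6);
		\fill[gray!30] (.8,2.5) rectangle (1.5,3.6);
		\fill[gray!30] (2.1,2.5) rectangle (2.8,3.6);
		\draw (0,0) rectangle (7,3.6);
		\draw[thick] (0,.5) rectangle (7,1.2);
		\draw[thick] (.6,1.8) rectangle (3,2.5);
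		\draw[thick] (3.6,2.1) rectangle (4.7,2.8);
		\draw (3.5,.85) node{$R_u$};
		\draw (1.8,2.15) node{$R_v$};
		\draw (4.15,2.45) node{$R_w$};
		\draw (.35,3.2) node{$0$};
		\draw (1.8,3.2) node{$1$};
		\draw (4.15,3.2) node{$2$};
		\draw (6.65,3.2) node{$3$};
	\end{scope}
\end{tikzpicture}
\]
A drawing of $\UU$ restricts to drawings of $d_i\UU$ and of $\UU^v$, which we also call $\rho$.

\begin{lemma}\label{lemmadrawings}
	The space $\Dr(\UU)$ is a non-empty closed convex polyhedron. In any drawing, the rectangles of the vertices of $U_i$ lie in $R$ and have disjoint interiors.
\end{lemma}

\begin{proof}
	The conditions are linear equations and weak linear inequalities in the endpoints. To find a drawing we may ignore the bound on the lengths, since a dilation restores it. Choose the $X_e$ for $U_q$, starting from the root, and pull them back to the other trees. Condition (D1) persists because it extends from vertices to subtrees. Then choose the $Y_v$ tree by tree, cutting $Y_v$ into consecutive pieces for the vertices of $h(v)$, with lower vertices first.

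	By (D1) and (D3), $R_w \subset R_v$ whenever $w$ is a vertex of $h(v)$. Two vertices of $U_i$ are separated vertically by (D2) if one is below the other, and horizontally by (D1) otherwise.
\end{proof}

\subsection{The Eckmann--Hilton argument}

Put $S^2 = \mathbb{R}^2 \cup \{\infty\}$. Let $\tilde{C}^q$ be the space of families of maps
\[
	f_{\UU}: \Dr(\UU) \times S^2 \to \OO(U_q), \qquad f_{\UU}(\rho,\infty)=*,
\]
indexed by the flags of length $q$. The formulas \eqref{equationcofaces}, applied at each point $(\rho,z)$, define cofaces on $\tilde{C}^\bullet$. Let $\hat{C}^q \subset \tilde{C}^q$ be defined by requiring that $f_{\UU}(\rho,z)=*$ whenever $z$ is not in the interior of $R$. These subspaces are stable under the cofaces, since $R_v \subset R$ and composition preserves base points.

\begin{lemma}\label{lemmasupport}
	There is a weak equivalence $\Omega^2 H(\zeta) \sim \Tot \hat{C}^\bullet$.
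\end{lemma}

\begin{proof}
	The families which do not depend on $\rho$ form $\Omega^2 C^\bullet(\zeta)$. Consider the inclusions
	\[
		\Omega^2 C^\bullet(\zeta) \to \tilde{C}^\bullet \leftarrow \hat{C}^\bullet.
	\]
	The first is a degreewise homotopy equivalence because $\Dr(\UU)$ is convex and non-empty. For the second, use the affine coordinates, depending on $\rho$, in which $R$ is $[0,1]^2$. The inclusion is then induced by the collapse $S^2 \to [0,1]^2/\partial [0,1]^2$, which is a pointed homotopy equivalence. Now apply $\Tot$.
\end{proof}

For $f \in \hat{C}^{q-1}$, at most one of the points $f_{\UU^v}(\rho,z)$ differs from the base point, by Lemma \ref{lemmadrawings}. So \eqref{equationaction} and \eqref{equationcofaces} give
\begin{equation}\label{equationlinear}
	(d^0f)_{\UU}(\rho,z) = \begin{cases}
		(U_q^v \subset U_q)_* f_{\UU^v}(\rho,z) & \text{if $z \in R_v$ with $v \in V(U_1)$,} \\
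		* & \text{otherwise.}
	\end{cases}
\end{equation}
Thus $\hat{C}^\bullet$ depends only on the pointed functor $\OO^\bullet$. We will now corepresent its totalization.

\subsection{Collapsing onto the dual graph}

Given a drawing of $\UU$, let $P_i$ be $R$ minus the interiors of the rectangles of the vertices of $U_i$. Then $\partial R = P_0 \subset P_1 \subset \ldots \subset P_q$. In the picture above, we can map $P_1$ to the dual graph by projecting the ribbon of $e$ onto $e^*$ and sending each numbered region to its stratum. The next lemma does this in general.

\begin{lemma}\label{lemmacollapse}
	There are maps $g_i: P_i \to \Gamma(U_i)$ which depend only on the intervals attached to $U_i$, are jointly continuous in $(\rho,z)$, and have the following properties.
	\begin{enumerate}
		\item[(a)] For $i \leq j$, we have $g_j = (U_i \to U_j)_* g_i$ on $P_i$.
		\item[(b)] For $v \in V(U_1)$ and $j \geq 1$, the restriction of $g_j$ to $P_j \cap R_v$ is the map $g_{j-1}$ of the flag $\UU^v$, followed by $(U_j^v \subset U_j)_*$.
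		\item[(c)] The loop $g_0$ goes once around the circle $\Gamma(U_0)$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Let $X$ be the interval of the root edge. Let $A \subset U_i$ be a subtree containing the root edge, with leaves $e_1,\ldots,e_m$. The edges $e_1^*,\ldots,e_m^*$ form a path from the leftmost to the rightmost stratum. Let $\tau_A: X \to \Gamma(U_i)$ be the parametrisation of this path which runs affinely along $e_l^*$ on $X_{e_l}$ and is constant on the gaps. Adding a vertex $v$ to $A$ changes $\tau_A$ only on the interior $\mathring{X}_v$.

	Call $A$ \emph{adapted} to $z=(x,y) \in P_i$ if every $v \in V(U_i)$ with $x \in \mathring{X}_v$ satisfies
	\[
		y \geq \max Y_v \text{ if } v \in A, \qquad y \leq \min Y_v \text{ if } v \notin A.
	\]
	By (D2), the vertices with $\max Y_v \leq y$ span a subtree containing the root edge, and this subtree is adapted because $z \in P_i$. Two adapted subtrees $A$ and $A'$ contain the same vertices $v$ with $x \in \mathring{X}_v$, so $\tau_A(x) = \tau_{A \cap A'}(x) = \tau_{A'}(x)$. We may therefore put
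	\[
		g_i(z) = \tau_A(x) \quad \text{for any adapted $A$.}
	\]
	There are finitely many $A$, and being adapted is a closed condition on $(\rho,z)$. Hence $g_i$ is jointly continuous.

	For (a), condition (D3) shows that the image in $U_j$ of an adapted subtree is adapted, and its leaves carry the same intervals.

	For (b), let $A' \subset U_j^v$ be adapted to $z \in P_j \cap R_v$. Let $A \subset U_j$ be the union of $A'$ with the images of the vertices strictly below $v$. Consider a vertex $w$ of $U_j$ outside $U_j^v$ with $x \in \mathring{X}_w$. It lies in the image of some $v' \neq v$, and $\mathring{X}_{v'}$ meets $X_v$. By (D1), $v'$ is below or above $v$. Since $y \in Y_v$, conditions (D2) and (D3) give the inequality required of $w$. So $A$ is adapted to $z$, and $\tau_A$ agrees with $\tau_{A'}$ on $X_v$.

	For (c), $g_0$ runs along the dual of the root on the bottom side of $R$, runs along the duals of the leaves on the top side, and is constant on the vertical sides.
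\end{proof}

\subsection{A contractible diagram}

For a tree $T$ and $q \geq 0$, we build a space $L_q(T)$ from $\Gamma(T)$. For each flag $\UU$ of length $q$ and each morphism $k: U_q \to T$, attach a copy of
\[
	\{(\rho,z) \mid \rho \in \Dr(\UU),\ z \in R\} \cong \Dr(\UU) \times [0,1]^2,
\]
gluing the points with $z \in \partial R$ to $k_* g_q(z)$. We write $[\UU,k,\rho,z]$ for the points of this copy. Define faces $L_q \to L_{q-1}$, equal to the identity on $\Gamma$, by
\begin{align*}
	d_i[\UU,k,\rho,z] &= [d_i\UU,k,\rho,z] \quad \text{for $1 \leq i \leq q$,} \\
	d_0[\UU,k,\rho,z] &= \begin{cases}
		[\UU^v,k,\rho,z] & \text{if $z \in R_v$ with $v \in V(U_1)$,} \\
		k_* g_q(z) & \text{if $z \in P_1$.}
	\end{cases}
\end{align*}
On the right, $k$ is restricted to the last tree of the new flag.

These maps are well defined and continuous by Lemma \ref{lemmacollapse}(a) and (b). The same two properties describe any composite of faces, say one retaining the trees $U_{i_0},\ldots,U_{i_m}$. It sends $[\UU,k,\rho,z]$ to $k_* g_q(z)$ if $z \in P_{i_0}$. Otherwise $z$ is interior to $R_w$ for a unique $w \in V(U_{i_0})$, and the composite replaces $\UU$ by the flag of the images of $w$ in the retained trees. So the simplicial identities hold.

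Let $L$ be the diagram obtained from $\|L_\bullet\|$ by projecting the realisation of the constant subobject $\Gamma$ onto $\Gamma$. In other words, $L$ is built from $\Gamma$ by attaching, for $q=0,1,\ldots$ and each flag $\UU$ of length $q$, the diagram
\begin{equation}\label{equationcells}
	\Omega_p(U_q,-) \times \Dr(\UU) \times [0,1]^2 \times \Delta^q
\end{equation}
along the boundary of $[0,1]^2 \times \Delta^q$. Since $\Dr(\UU)$ is a CW complex, $\Gamma \to L$ is a cofibration. By the Yoneda lemma, \eqref{equationcofaces} and \eqref{equationlinear}, the space of pointed natural transformations from $L/\Gamma$ to $\OO^\bullet$ is
\begin{equation}\label{equationyoneda}
	\Hom_*(L/\Gamma,\OO^\bullet) = \Tot \hat{C}^\bullet.
\end{equation}

\begin{lemma}\label{lemmacontractible}
	The space $L(T)$ is contractible for every tree $T$.
\end{lemma}

\begin{proof}
	The corolla at a vertex $w$ of $T$ is a flag of length $0$, with an inclusion into $T$. Any drawing of it gives a $2$-cell in $L(T)$. Let $D$ be the union of $\Gamma(T)$ with one such cell for each $w$. By Lemma \ref{lemmacollapse}(c), we can collapse these cells one by one, from the root upwards, each through the dual of the output of its vertex. What remains is the arc formed by the duals of the leaves, or a point if there are no leaves. So $D$ is contractible.

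	The space $L(T)$ is obtained from $\Gamma(T)$ by attaching cells of dimension at least $2$, and the inclusion of $\Gamma(T)$ factors through $D$. Hence $L(T)$ is simply connected. It now suffices to prove that $H_*(D,\Gamma(T)) \to H_*(L(T),\Gamma(T))$ is an isomorphism.

	Filter $L(T)$ by the length of flags. As the spaces $\Dr(\UU)$ are contractible, \eqref{equationcells} shows that $H_{*+2}(L(T),\Gamma(T))$ is the homology of a complex $E_*$, where $E_q$ is the free abelian group on the pairs $(\UU,k)$ of length $q$. The differential is $\sum (-1)^i d_i$, where
	\[
		d_0(\UU,k) = \sum_{v \in V(U_1)} (\UU^v,k), \qquad d_i(\UU,k) = (d_i\UU,k) \text{ for $i \geq 1$.}
	\]
	The first formula holds because each collapse $R/\partial R \to R_v/\partial R_v$ has degree one. Augment this complex by $E_{-1} = \mathbb{Z}V(T)$, letting $d_0$ send a pair $(U_0,k)$ to the sum of the vertices of $k(U_0)$.

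	Define $s: E_q \to E_{q+1}$ by appending the image of $k$ to the flag:
	\[
		s(\UU,k) = \big(U_0 \to \ldots \to U_q \to k(U_q),\ k(U_q) \subset T\big).
	\]
	On $E_{-1}$, let $s(w)$ be the corolla at $w$ with its inclusion. On $E_q$ we have $d_{q+1}s = \mathrm{id}$ and $d_i s = s d_i$ for $0 \leq i \leq q$. So $(-1)^{q+1}s$ contracts the augmented complex. Hence $H_*(L(T),\Gamma(T))$ is concentrated in degree $2$, with basis the classes $s(w)$. These are the classes of the $2$-cells of $D$.
\end{proof}

\begin{theorem}\label{theoremdouble}
	For every multiplicative hyperoperad $\OO$, there is a fibration sequence
	\[
		\Omega^2 H(\zeta) \to \holim_{\Omega_p} \OO^\bullet \to \Map(\Gamma,\OO^\bullet).
	\]
\end{theorem}

\begin{proof}
	The pointed diagram $L/\Gamma$ is cofibrant and is the homotopy cofibre of $\Gamma \to L$. Mapping into $\OO^\bullet$ gives a fibration sequence
	\[
		\Hom_*(L/\Gamma,\OO^\bullet) \to \Map(L,\OO^\bullet) \to \Map(\Gamma,\OO^\bullet).
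	\]
	The fibre is $\Omega^2 H(\zeta)$ by \eqref{equationyoneda} and Lemma \ref{lemmasupport}. The middle term is $\Map(*,\OO^\bullet) = \holim_{\Omega_p} \OO^\bullet$ by Lemma \ref{lemmacontractible}.
\end{proof}

\section{The triple delooping}\label{sectiontriple}

\subsection{Corners and strata}

Let $\phi: \mathcal{T} \to \Omega_p^*$ be the functor which replaces a corner by the stratum containing it.

\begin{lemma}\label{lemmacorners}
	Every comma category $\phi/(T,s)$ has contractible nerve.
\end{lemma}

\begin{proof}
	Let $\mathcal{P}$ be the set of pairs $(U,\sigma)$, where $U$ is a subtree of $T$ and $\sigma$ is a stratum of $U$ mapping to $s$. Put $(U,\sigma) \leq (U',\sigma')$ if $U' \subset U$ and $\sigma'$ maps to $\sigma$. This poset has the least element $(T,s)$. So it is enough to find an adjunction between $\phi/(T,s)$ and $\mathcal{P}$.

	An object of $\phi/(T,s)$ is a triple $(S,c,f)$, where $c$ is a corner at a vertex $v$ of $S$ and $f: S \to T$ takes its stratum to $s$. Let $\lambda(S,c,f)$ be the subtree $f(v)$ with the stratum determined by $c$. This is a functor to $\mathcal{P}$. Conversely, let $\nu(U,\sigma)$ be the tree $T \con U$, with the corner $\sigma$ at $\bar{U}$ and the active morphism to $T$.

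	A morphism $(S,c,f) \to \nu(U,\sigma)$ is a lift $h: S \to T \con U$ of $f$ such that $\bar{U}$ belongs to $h(v)$ and $\sigma$ maps to the stratum of $f(v)$ determined by $c$. Its existence forces $\lambda(S,c,f) \leq (U,\sigma)$. If this inequality holds, we get such a lift by taking $h(v) = f(v) \con U$ and $h(w)=f(w)$ for $w \neq v$.

	The lift is unique. Indeed, $T \con U \to T$ is injective on edges unless $U$ is an edge. In that case, an edge of $S$ mapping to $U$ must go to the upper copy of $U$ if it lies above $v$, and to the lower copy otherwise. Hence $\nu$ is right adjoint to $\lambda$.
\end{proof}

\begin{lemma}\label{lemmaretractions}
	If $\OO^\bullet$ is equipped with retractions and $\OO(\gamma_0)$ is contractible, then $\holim_{\Omega_p^*} \OO^\bullet$ is contractible.
\end{lemma}

\begin{proof}
	Besides $\phi$, there are two functors $\mathcal{T} \to \Omega_p^*$. The functor $\psi$ sends $(S,c)$ to $S^+$ with the stratum surrounding the new trunk. The functor $\chi$ is constant at $\gamma_0$ with its only stratum. We have natural transformations $\partial: \phi \to \psi$ and $\iota: \chi \to \psi$. They induce homotopies $\partial_* \phi^* \simeq \psi^* \simeq \iota_* \chi^*$ between maps
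	\[
		\holim_{\Omega_p^*} \OO^\bullet \to \holim_{(S,c) \in \mathcal{T}} \OO(S^+).
	\]
	Composing with the natural retraction $r$ gives
	\[
		\phi^* = r_* \partial_* \phi^* \simeq r_* \iota_* \chi^*.
	\]
	The left side is a weak equivalence, by Lemma \ref{lemmacorners} and the cofinality theorem. The right side factors through $\OO(\gamma_0)$. So their common source, which is pointed, is contractible.
\end{proof}

\subsection{Proof of the theorem}

\begin{theorem}[De Leger--Grego]
	Let $\OO$ be a multiplicative hyperoperad such that $\OO(T)$ is contractible whenever $T$ has at most one vertex. If $\OO^\bullet$ is equipped with retractions, then
	\[
		\Omega^3 \Map_{\mathrm{HOp}}(\zeta,\OO) \sim \holim_{\Omega_p} \OO^\bullet.
	\]
\end{theorem}

\begin{proof}
	The square \eqref{equationgamma} is a homotopy pushout. So $\Map(\Gamma,\OO^\bullet) \to \Map(\alpha,\OO^\bullet)$ is a homotopy base change of $\OO(\eta)^{[0,1]} \to \OO(\eta)^2$, which is a weak equivalence since $\OO(\eta)$ is contractible. Moreover, $\Map(\alpha,\OO^\bullet)$ is the homotopy limit of $\OO^\bullet$ over the category of elements of $\alpha$. Theorems \ref{theoremfirst} and \ref{theoremdouble} therefore give a fibration sequence
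	\[
		\Omega^3 \Map_{\mathrm{HOp}}(\zeta,\OO) \to \holim_{\Omega_p} \OO^\bullet \to \holim_{\Omega_p^*} \OO^\bullet.
	\]
	Its base is contractible by Lemma \ref{lemmaretractions}.
\end{proof}

\end{document}
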